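\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hop}{\mathcal{L}}
\newcommand{\fam}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[The optimal Neumann Li-Yau constant]{The optimal constant in the Neumann Li-Yau gradient estimate under integral Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n\subseteq N^n$ be a compact domain with $II\ge -H$ that satisfies the interior rolling $R$-ball condition, and let the negative part of the Ricci curvature of $N$ be small in $L^p$, $p>n/2$. We prove that positive solutions of the Neumann heat equation on $M$ satisfy
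\[
\alpha\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le C_1+\frac{n}{2\alpha t}
\]
for all $0<\alpha<1$ and $t>0$, with no assumption on the sectional curvature. If $p>n-\frac12$ and the geometry is bounded near $\partial M$, the best constant satisfies $(1-\alpha)^2C_1\to\frac{16}{27}\mu^3H^2$ uniformly as $\alpha\to1$. Here $H$ takes its least nonnegative value and $-\mu$ is the first zero of the derivative of the Airy function. The range of $p$ is sharp, and for $n\ge3$ the assumption near $\partial M$ cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\ge2$, be a compact connected Riemannian manifold with smooth boundary, outer unit normal $\nu$ and second fundamental form $II(X,X)=\nabla_X\nu\cdot X$. By a \emph{solution} we always mean a positive solution of
\begin{equation}\label{heat}
\begin{cases}
\partial_tu-\Delta u=0&\text{in }M\times(0,\infty),\\
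\partial_\nu u=0&\text{on }\partial M\times(0,\infty).
\end{cases}
\end{equation}
If $Ric\ge-k$, $k\ge0$, and $II\ge0$, the theorem of P. Li and S.T. Yau \cite{LY} gives
\begin{equation}\label{LY}
\alpha\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le C_1+\frac{C_2}{t}
\end{equation}
for every $0<\alpha<1$, with $C_1=\frac{nk}{\sqrt2(1-\alpha)}$ and $C_2=\frac n{2\alpha}$. J. Wang \cite{JW} allowed $II\ge-H$ and obtained \eqref{LY} for $\alpha<(1+H)^{-2}$. Following R. Chen \cite{Chen}, he imposed the next condition, with $R$ small in terms of the sectional curvature near $\partial M$.

\begin{definition}
$M$ satisfies the \emph{interior rolling $R$-ball condition} if each $a\in\partial M$ is the only point of $\partial M$ in the closure of some open geodesic ball of radius $R$ contained in the interior of $M$.
\end{definition}

On manifolds without boundary, Q.S. Zhang and M. Zhu \cite{ZZ1,ZZ2} replaced the pointwise Ricci bound by the integral bounds of P. Petersen and G. Wei \cite{PW1,PW2}. X. Ramos Oliv\'e \cite{RO} combined the two methods. Under hypotheses (1)--(3) below, with $diam(M)\le D$ and $R$ small as in \cite{JW}, he proved
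\begin{equation}\label{ROest}
\alpha\underline J\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le C_1+\frac{C_2}{\underline J\,t},\qquad 0<\alpha<\frac1{(1+H)^2},
\end{equation}
where $\underline J(t)$ decays exponentially. This was localized in \cite{PRR} and extended to Kato conditions in \cite{RW}. The estimates of \cite{FYW,CW} for non-convex boundaries use a weight function whose oscillation restricts $\alpha$ and whose derivatives enter the constants. More recently, \cite{BT} derives doubling and Poincar\'e inequalities from a Dynkin condition on $Ric$ and $II$, and \cite{BY} characterizes the spaces on which \eqref{LY} holds for some $\alpha$. On closed manifolds with a pointwise Ricci bound, the value $\alpha=1$ was reached in \cite{Zh}; see also \cite{SWZ}.

We remove the factor $\underline J$, the restriction on $\alpha$ and the restriction on $R$ from \eqref{ROest}, and then determine the best $C_1$ as $\alpha\to1$. Write $V=|Ric^-|$ for the negative part of the lowest Ricci eigenvalue, $B(x,r)$ for the balls of $N$, and $|\cdot|$ for volume. Our main theorem is:

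\begin{theorem}\label{main}
Given $n\ge2$ and $p>n/2$, there are $K_0,C>0$, depending only on $n$ and $p$, with the following property. Let $M^n$ be a compact connected domain with smooth boundary in a complete manifold $N^n$. Suppose that, for some $0<R\le D$, $H\ge0$ and $0\le K\le K_0$:
\begin{enumerate}
\item $D^2\sup_{x\in N}\big(|B(x,D)|^{-1}\int_{B(x,D)}V^p\big)^{1/p}\le K$;
\item $II\ge-H$;
\item $M$ satisfies the interior rolling $R$-ball condition.
\end{enumerate}
Then for every $0<\alpha<1$, every solution satisfies
\begin{equation}\label{est}
\alpha\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le C_1+\frac{n}{2\alpha t}\qquad\text{on }M\times(0,\infty),
\end{equation}
where
\[
C_1=C\left[\frac{H^2}{(1-\alpha)^2}+\frac1{1-\alpha}\Big(\frac HR+\frac{K}{D^{2-\frac np}R^{\frac np}}\Big)+\frac1{D^2}\Big(\frac K{1-\alpha}\Big)^{\frac{2p}{2p-n}}\right].
\]
\end{theorem}

For $H=K=0$ and $\alpha\to1$ this is the sharp inequality of Li and Yau. In general, put $\delta=1-\alpha$ and let $\Lambda_M(\delta)$ be the least $C_1\ge0$ for which \eqref{est} holds for all solutions on $M$. Let $H_M$ be the least $H\ge0$ with $II\ge-H$, and let $-\mu=-1.0187\ldots$ be the largest zero of $\mathrm{Ai}'$.

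Given $x_0\in\partial M$ and a unit vector $e\in T_{x_0}\partial M$, let $x_1,\dots,x_{n-1}$ be Fermi coordinates on $\partial M$ along the geodesic of $\partial M$ with initial velocity $e=\partial_1$, and let $x_n$ be the distance to $\partial M$.

\begin{definition}
A \emph{family} is a set $\fam$ of manifolds that satisfy (1)--(3) with the same $n,p,K,D,H,R$ and have uniformly bounded intrinsic diameters. It has \emph{uniform collars} if the coordinates above are defined on a fixed half-ball $\{|x|<r_0,\ x_n\ge0\}$, and each derivative of $g_{ij}$ and $g^{ij}$, including order zero, is bounded there independently of $M$, $x_0$ and $e$.
\end{definition}

\begin{theorem}\label{airy}
Let $\fam$ be a family with $p>n-\frac12$.
\begin{enumerate}
\item[(a)] There is $C$ such that $\Lambda_M(\delta)\le C\delta^{-2}$ for all $M\in\fam$ and $0<\delta<1$.
\item[(b)] If $\fam$ has uniform collars, then, uniformly in $M\in\fam$,
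\begin{equation}\label{limit}
\lim_{\delta\to0}\delta^2\Lambda_M(\delta)=\frac{16}{27}\,\mu^3H_M^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Any single $M$ is a domain in a closed manifold, and it forms a family with uniform collars once $D=R$ is small. So \eqref{limit} holds on \emph{every} compact connected manifold with smooth boundary, and the first term of $C_1$ in Theorem \ref{main} has the right order on every non-convex one. The proof shows that the limit cannot be lowered by replacing $\frac n{2\alpha}$ with a larger fixed constant.
\end{remark}

Both hypotheses of Theorem \ref{airy}(b) are needed.

\begin{theorem}\label{examples}
\begin{enumerate}
\item[(i)] For $n/2<p\le n-\frac12$ and $0<K\le K_0$ there is a family with uniform collars and totally geodesic boundaries such that, for some $c>0$ and all small $\delta$,
\[
\sup_{M\in\fam}\Lambda_M(\delta)\ge c\,\delta^{-\frac{2p-1}{2p-n}}.
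\]
Thus Theorem \ref{airy}(b) fails for $p\le n-\frac12$, and (a) fails for $p<n-\frac12$.
\item[(ii)] For $n\ge3$ and any $p>n/2$ there is a family, with $Ric_N$ uniformly bounded below, for which the convergence in \eqref{limit} is not uniform.
\end{enumerate}
\end{theorem}

We also reach the endpoint $\alpha=1$.

\begin{corollary}\label{cor}
For every family there is $C$ such that all solutions on its members satisfy
\[
\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le C(1+t^{-\vartheta}),
\]
where $\vartheta=\frac43$ if $p>n-\frac12$, and $\vartheta=\frac{4p}{4p-n}$ otherwise.
\end{corollary}

We leave two points unsettled. For $p\le n-\frac12$ the powers of $\delta$ in Theorems \ref{main} and \ref{examples}(i) do not match. For $n=2$ we do not decide whether uniform collars are needed.

Our main tool is to average Bochner's formula along the heat flow conditioned by $u$. This interpolation is well known in the study of Li-Yau inequalities; see \cite{AT,CW}, and \cite{CCG} for its reading as a Schr\"odinger bridge with a conserved energy. Here we apply the estimate to be proved, with its unknown best constant, to $u$ and to the heat kernel at once. This bounds the Fisher information of the bridge, and a quadratic form inequality then controls the curvature terms. The number $\mu$ is already known to govern the Neumann heat kernel outside a convex body, through Buslaev's formula; see P. Hsu \cite{Hsu}. We need a differentiated statement on a shorter scale, which we prove directly.

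\section{Proof of main theorem}

For a solution $u$, put
\[
f=\ln u,\qquad w=|\nabla f|^2,\qquad q=w-f_t=-\Delta f,\qquad \hop=\Delta+2\nabla f\cdot\nabla-\partial_t .
\]
Bochner's formula and the boundary condition give
\begin{equation}\label{boch}
\begin{gathered}
\hop f=w,\qquad\hop f_t=0,\qquad\hop w=2|\nabla^2f|^2+2Ric(\nabla f,\nabla f),\\
\partial_\nu f=\partial_\nu f_t=0,\qquad\partial_\nu w=-2II(\nabla f,\nabla f)\quad\text{on }\partial M .
\end{gathered}
\end{equation}
The function $\Lambda_M$ is nonincreasing, so we assume $\delta\le\frac12$ from now on. Let $b(t)=\frac n{2\alpha t}$, so that $b'=-\frac{2\alpha}nb^2$. We call $\Lambda$ \emph{$\delta$-admissible} if $\Lambda\ge\Lambda_M(\delta)$. Then all solutions satisfy
\begin{equation}\label{adm}
\alpha w-f_t\le b+\Lambda,\qquad\text{equivalently}\qquad q\le\delta w+b+\Lambda .
\end{equation}
Let $d_M$ be the intrinsic distance of $M$ and $B_M(x,r)$ its balls. Integrating \eqref{adm} along curves, as in \cite{LY}, gives for $t_1<t_2$
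\begin{equation}\label{harn}
f(x,t_1)-f(x',t_2)\le\frac{d_M(x,x')^2}{4\alpha(t_2-t_1)}+\int_{t_1}^{t_2}(b+\Lambda)\,dt .
\end{equation}

We begin with a qualitative bound, obtained by the method of \cite{JW}.

\begin{lemma}\label{rough}
For each $M$ there is $C_M$ such that $\Lambda_M(\delta)\le C_M\delta^{-3}$.
\end{lemma}

\begin{proof}
Here constants depend on $M$. After a time shift, which we later send to zero, $u$ is smooth and positive up to $t=0$. Using a function of the distance to $\partial M$ that is constant outside a layer of width comparable to $\delta$, choose $\varphi$ with
\[
1-\tfrac{3\delta}4\le\varphi\le1-\tfrac\delta2,\qquad|\nabla\varphi|\le C,\qquad|\Delta\varphi|\le C/\delta,\qquad\partial_\nu\varphi=-(2H+1).
\]
For $\Lambda>1$, the function $G=\varphi(w+1)-f_t-b-\Lambda$ is negative for small $t$. Suppose it has a first zero. Since $\partial_\nu G<0$ by \eqref{boch}, this zero is interior, so $\hop G\le0$ there. Using $2|\nabla\varphi\cdot\nabla w|\le\frac\delta2|\nabla^2f|^2+Cw/\delta$ and $2\varphi-\frac\delta2\ge2\alpha$, we get
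\[
\hop G\ge\frac{2\alpha}n(q^2-b^2)-\frac C\delta(w+1)-C(w+1)^{3/2}.
\]
At the zero, $q\ge b+\frac\delta2(w+1)+\Lambda-1$. Hence $q^2-b^2\ge\frac{\delta^2}4(w+1)^2+(\Lambda-1)^2$. By Young's inequality, $\hop G>0$ if $\Lambda=C_M\delta^{-3}$ with $C_M$ large. Thus $G<0$ everywhere, which implies \eqref{adm}.
\end{proof}

Hypotheses (1) and (3) enter through the next lemma, which is proved in Section \ref{secgeom}.

\begin{lemma}\label{geom}
There are $c,C>0$, depending only on $n$ and $p$, such that for $0<r\le cR$ and $F\in C^\infty(M)$,
\begin{align}
\int_MVF^2&\le CK\Big(\frac rD\Big)^{2-\frac np}\int_M\big(|\nabla F|^2+r^{-2}F^2\big),\label{formV}\\
\int_{\partial M}F^2&\le Cr\int_M\big(|\nabla F|^2+r^{-2}F^2\big).\label{trace}
\end{align}
Moreover, for $z\in M$ we have $|B_M(z,r)|\ge c|B(z,r)|$ and
\begin{equation}\label{local}
\int_{B_M(z,r)}VF^2\le C\Big(\frac1{|B(z,r)|}\int_{B_M(z,r)}V^p\Big)^{\frac1p}\int_{B_M(z,3r)}\big(F^2+r^2|\nabla F|^2\big).
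\end{equation}
\end{lemma}

Fix a solution $u$ and a point $(x_0,T)$. Let $h(s,x)$ be the Neumann heat kernel with pole $x_0$, and put $v=\ln h$. For $0<s<T$ define the probability density
\[
\rho_s=\frac{u(\cdot,T-s)\,h(s,\cdot)}{u(x_0,T)},
\]
and write $\av\phi_s=\int_M\phi\rho_s$ and $\av\phi^\partial_s=\int_{\partial M}\phi\rho_s$. In these averages, functions built from $u$ are taken at time $T-s$, and those built from $h$ at time $s$. For smooth $\phi(x,t)$, taken at $t=T-s$, Green's formula gives
\begin{equation}\label{green}
\frac d{ds}\av\phi_s=\av{\hop\phi}_s-\av{\partial_\nu\phi}^\partial_s,\qquad\lim_{s\to0}\av\phi_s=\phi(x_0,T).
\end{equation}
In particular, for all $s$,
\begin{equation}\label{energy}
E:=f_t(x_0,T)=\av{f_t}_s=\av{v_s}_s=-\av{\nabla f\cdot\nabla v}_s .
\end{equation}
The Fisher information of $\rho_s$ is
\[
I(s):=\av{|\nabla\ln\rho_s|^2}_s=\av{-\Delta\ln\rho_s}_s=\av{q}_s+\av{-\Delta v}_s .
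\]

\begin{lemma}\label{key}
Let $A\ge1$ and $0<\eta\le\frac1{2n}$. Suppose that $\Lambda>0$ is $\delta$-admissible and $A\Lambda$ is $\frac\delta2$-admissible. Put $Z=\alpha w-f_t-b-\Lambda\le0$ and $S=\min\{T/2,1/\Lambda\}$, and assume $Z(x_0,T)\ge-\eta\Lambda/20$. Then, with $C=C(n,A)$:
\begin{enumerate}
\item[(i)] $w\le2A\Lambda/\delta$ wherever $Z\ge-\Lambda$.
\item[(ii)] For $0<s<T$,
\[
\av w_s\le w(x_0,T)+C\Big(\Lambda+\frac1{T-s}\Big),\qquad I(s)\le C\Big(\Lambda+\frac1s+\frac1{T-s}\Big).
\]
In particular $I(s)\le C/s$ for $s\le S$.
\item[(iii)] Let $\Gamma_s\subseteq\partial M$ be the set where $Z>-\eta\Lambda$ and $II(\nabla f,\nabla f)<0$ at time $T-s$. Then
\[
\int_0^S\Big(\av V_s+H\int_{\Gamma_s}\rho_s\Big)ds\ge\frac{\eta\delta}{48A}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(1-\frac\delta2)w-f_t\le b+A\Lambda$ everywhere, and $\alpha w-f_t\ge b$ where $Z\ge-\Lambda$. Subtracting gives (i).

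In particular $E\le\alpha w(x_0,T)$ and $\delta E\le2A\Lambda$. Averaging \eqref{adm} for $u$ and for $h$, and using \eqref{energy}, we get
\[
\alpha\av w_s\le E+b(T-s)+\Lambda,\qquad\alpha\av{|\nabla v|^2}_s\le E+b(s)+\Lambda .
\]
Since $I=\av w+\av{|\nabla v|^2}-2E$, this proves (ii).

For (iii), let $W=(1+Z/(\eta\Lambda))_+\in[0,1]$ and $G(s)=\av{W^3}_s$. Then $G\le1$ and $G(0)\ge\frac34$. By \eqref{boch},
\[
\hop Z=2\alpha\Big(|\nabla^2f|^2-\frac{b^2}n+Ric(\nabla f,\nabla f)\Big),\qquad\partial_\nu Z=-2\alpha II(\nabla f,\nabla f).
\]
Where $W>0$ we have $q-b=\delta w+Z+\Lambda\ge\Lambda/2$, so $|\nabla^2f|^2-b^2/n\ge\Lambda(b+\Lambda/4)/n$. Also (i) applies there. The function $W^3$ is a convex $C^2$ function of $Z$, so \eqref{green} gives
\[
G'\ge\frac{6\alpha}{n\eta}\Big(b+\frac\Lambda4\Big)G-\frac{12A}{\eta\delta}\Big(\av V_s+H\int_{\Gamma_s}\rho_s\Big).
\]
If (iii) fails, the last term integrates to less than $\frac14$, so $G\ge\frac12$ on $[0,S]$. Since
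\[
\alpha\int_0^S\Big(b+\frac\Lambda4\Big)ds\ge S\Big(\frac n{2T}+\frac\Lambda8\Big)\ge\frac18,
\]
we obtain $G(S)\ge\frac12+\frac3{8n\eta}>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\epsilon\le1$. In each of \eqref{formV} and $H$ times \eqref{trace}, take the largest $r\le cR$ for which the coefficient of $\int|\nabla F|^2$ is at most $\epsilon/2$. This gives
\begin{equation}\label{form}
\int_MVF^2+H\int_{\partial M}F^2\le\epsilon\int_M|\nabla F|^2+\beta(\epsilon)\int_MF^2,
\end{equation}
where
\[
\beta(\epsilon)=C\Big[\frac{H^2}\epsilon+\frac HR+\frac K{D^{2-\frac np}R^{\frac np}}+\frac{K^{\frac{2p}{2p-n}}}{D^2\,\epsilon^{\frac n{2p-n}}}\Big].
\]
With $\gamma=\max\{1,\frac n{2p-n}\}$ we have $\beta(\theta\epsilon)\le\theta^{-\gamma}\beta(\epsilon)$ for $0<\theta\le1$. We must show that $\Lambda_M(\delta)\le C\beta(\delta)/\delta$, and we may assume $\Lambda:=\Lambda_M(\delta)>0$. Put $A=2^{\gamma+4}$.

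\step{Case 1: $\Lambda_M(\delta/2)\le A\Lambda$.}
By the definition of $\Lambda$, some $u$ and $(x_0,T)$ satisfy the hypotheses of Lemma \ref{key} with $\eta=\frac1{2n}$. Apply \eqref{form} with $F=\sqrt{\rho_s}$ and $\epsilon=\theta\delta(s/S)^{1/(1+\gamma)}$. By (ii) and (iii),
\[
\frac{\eta\delta}{48A}\le\int_0^S\Big(\frac{C\epsilon}s+\beta(\epsilon)\Big)ds\le(1+\gamma)\big(C\theta\delta+\theta^{-\gamma}S\beta(\delta)\big).
\]
Choosing $\theta=\theta(n,p)$ small, we get $\delta\le CS\beta(\delta)\le C\beta(\delta)/\Lambda$.

\step{Case 2: $\Lambda_M(\delta/2)>A\Lambda$.}
Since $A>8$, Lemma \ref{rough} shows that there is a least $j$ for which Case 1 applies at $2^{-j}\delta$. Then
\[
\Lambda\le A^{-j}\Lambda_M(2^{-j}\delta)\le CA^{-j}2^{j(1+\gamma)}\beta(\delta)/\delta\le C\beta(\delta)/\delta .\qedhere
\]
\end{proof}

\begin{remark}
The ambient manifold and the rolling balls were used only to obtain \eqref{form}. On any $M$ with $II\ge-H$ where \eqref{form} holds, with $\beta(\theta\epsilon)\le\theta^{-\gamma}\beta(\epsilon)$ for some $\gamma\ge1$, we have $\Lambda_M(\delta)\le C(n,\gamma)\beta(\delta)/\delta$ for $\delta\le\frac12$.
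\end{remark}

\section{Proof of Lemma \ref{geom}}\label{secgeom}

We use two known facts. If $K_0(n,p)\le1$ is small and (1) holds, then for all $z\in N$,
\begin{align}
|B(z,s)|&\le2(s/r)^n|B(z,r)|&&\text{for }0<r\le s\le D,\label{VD}\\
\int_{B(z,r)}|F-F_{B(z,r)}|^2&\le Cr^2\int_{B(z,r)}|\nabla F|^2&&\text{for }0<r\le cD.\label{PI}
\end{align}
Here $F_B$ is the mean of $F$ on $B$, and $c,C$ depend on $n,p$. The first is from \cite{PW2}. The second follows from the local gradient estimate of \cite{ZZ2} and the equivalence \cite{SC} of the parabolic Harnack inequality with doubling and the Poincar\'e inequality; see \cite[Section 5]{DWZ} and \cite[Section 2]{MW}. From (1) and \eqref{VD},
\begin{equation}\label{morrey}
\frac1{|B(z,s)|}\int_{B(z,s)}V^p\le2K^pD^{-2p}(D/s)^n\qquad\text{for }s\le D.
\end{equation}

By (3), every inward normal geodesic realizes the distance to $\partial M$ up to length $R$. So the normal exponential map is a diffeomorphism from $\partial M\times[0,R)$ onto its image.

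\claim1 Let $0<\theta\le2$ and $r\le cR$. Let $\mathfrak m$ be a measure carried by a set $\Omega\subseteq M$, with $\mathfrak m(B(z,s))\le\kappa s^{\theta-2}|B(z,s)|$ for $z\in M$ and $s\le2r$. Then
\[
\int F^2d\mathfrak m\le C(n,p,\theta)\,\kappa r^\theta\int_{\Omega'}\big(|\nabla F|^2+r^{-2}F^2\big),\qquad\Omega'=\{d_M(\cdot,\Omega)<2r\}.
\]

\begin{proof}
Let $x\in M$ and $r_j=2^{-j}r$. If $d(x,\partial M)\ge r_j$, put $x_j=x$. Otherwise let $x_j$ be the point at depth $r_j$ on the normal geodesic through $x$. Then $d(x_j,x_{j+1})\le r_j/2$, so the balls $B_j(x)=B(x_j,r_j)$ are nested. Also
\[
B_j(x)\subseteq B_M(x,2r_j)\subseteq B(x,2r_j)\subseteq B(x_j,3r_j).
\]
By \eqref{VD} these four sets have comparable volumes, which proves the volume bound in the lemma. Telescoping the means of $F$ and using \eqref{PI},
\[
|F(x)|\le\big((F^2)_{B_0(x)}\big)^{1/2}+C\sum_{j\ge0}r_j\big((|\nabla F|^2)_{B_j(x)}\big)^{1/2}.
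\]
For $G\ge0$, Fubini's theorem and \eqref{VD} give
\[
\int G_{B_j(x)}\,d\mathfrak m(x)\le C\int_{\Omega'}G(z)\frac{\mathfrak m(B(z,2r_j))}{|B(z,2r_j)|}\,dz\le C\kappa r_j^{\theta-2}\int_{\Omega'}G .
\]
The claim follows from Minkowski's inequality, since $\sum_jr_j^{\theta/2}\le Cr^{\theta/2}$.
\end{proof}

Take $\mathfrak m=V\,dvol$ and $\theta=2-\frac np$. Then H\"older's inequality and \eqref{morrey} give \eqref{formV}. Restricting $\mathfrak m$ to $B_M(z,r)$ and using H\"older's inequality and \eqref{VD} gives \eqref{local}. Finally, \eqref{trace} follows from Claim 1 with $\theta=1$ and the next claim.

\claim2 $\mathrm{Area}(\partial M\cap B(z,s))\le Cs^{-1}|B(z,s)|$ for $z\in M$ and $s\le R/2$.

\begin{proof}
We adapt the Riccati argument of \cite{PW1}. Let $J(t)>0$, $0\le t\le s$, be the Jacobian of the normal exponential map along a normal geodesic, with $J(0)=1$. Put $\psi=(-J'/J)_+$ and $\chi=1-t/s$. Where $\psi>0$ we have $\psi'\ge\frac{\psi^2}{n-1}-V$ and $J'=-\psi J$. So, almost everywhere,
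\[
(\chi^{2p}\psi^{2p-1}J)'\ge\Big[\frac{2p-n}{n-1}(\chi\psi)^{2p}-(2p-1)V(\chi\psi)^{2p-2}-\frac{2p}s(\chi\psi)^{2p-1}\Big]J .
\]
The left side has nonpositive integral over $[0,s]$. By Young's inequality, $\int_0^s(\chi\psi)^{2p}J\le C\int_0^s(V^p+s^{-2p})J$. Therefore
\[
1=-\int_0^s(\chi J)'\le\int_0^s\Big(\frac1s+\chi\psi\Big)J\le\frac Cs\int_0^s(1+s^{2p}V^p)J .
\]
Integrate over $\partial M\cap B(z,s)$. The geodesic segments are disjoint and lie in $B(z,2s)$, so \eqref{VD} and \eqref{morrey} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{airy}}

Constants may now depend on the family $\fam$. Suppose that we are in the setting of Lemma \ref{key}, with $\Lambda\ge c_0\delta^{-2}$ and $\delta$ small. Lemma \ref{geom} with $F=\sqrt{\rho_s}$ and $r=\sqrt s$ gives
\begin{equation}\label{crude}
\av V_s\le Cs^{-\frac n{2p}},\qquad\av1^\partial_s\le Cs^{-\frac12}\qquad\text{for }0<s\le S.
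\end{equation}
The first bound makes the Ricci term negligible when $p>n$. The full range needs the following lemma, proved in Section \ref{secball}.

\begin{lemma}\label{ball}
Let $p>n-\frac12$ and $M\in\fam$. In the setting of Lemma \ref{key}, suppose also that $\Lambda\ge c_0\delta^{-2}$ and that $\Lambda/2$ is $2\delta$-admissible. Then
\[
\int_0^S\av V_s\,ds\le C\delta^{1+\epsilon}
\]
for small $\delta$. Here $\epsilon=\epsilon(n,p)>0$, while $C$ and the smallness of $\delta$ depend only on $\fam$, $A$ and $c_0$.
\end{lemma}

For part (b) we need the heat kernel near the boundary. In the coordinates of the introduction, put $x^\perp=(x_2,\dots,x_n)$, and let $\kappa(x_1)=-II(\partial_1,\partial_1)$ on the axis $x^\perp=0$. With uniform collars,
\begin{equation}\label{fermi}
\begin{gathered}
g^{in}=\delta^{in},\qquad|g_{ij}-\delta_{ij}|+|\partial_1g_{ij}|\le C|x^\perp|,\\
g^{11}=1-2\kappa(x_1)x_n+O(|x^\perp|^2).
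\end{gathered}
\end{equation}
The next lemma is proved in Section \ref{secker}. Here and below we drop the index $j$ inside formulas.

\begin{lemma}\label{kernel}
Let $\fam$ have uniform collars. Take $M_j\in\fam$, points of $\partial M_j$ with unit tangent vectors $e_j$, and positive numbers $\delta_j\to0$ and $\lambda_j$. Suppose that $\delta_j^3\lambda_j^2\to Y<\infty$ and $-II(e_j,e_j)\to\kappa\ge0$, and put $a=2\kappa Y$. Let $h$ be the heat kernel with pole at the chosen point, and define
\[
k_j(z,\sigma)=\delta^ne^{\lambda x_1-\lambda^2s}h(s,x),\qquad s=\delta^2\sigma,\quad x=(2\lambda s,0,\dots,0)+\delta z .
\]
Then $k_j\to k$ in $C^\infty_{loc}(\{z_n\ge0\}\times(0,\infty))$, where $k>0$ is the Neumann heat kernel of $\Delta-az_n$ with pole $0$. Moreover,
\begin{equation}\label{model}
\partial_\sigma\ln k(z,\sigma)\ge-\frac n{2\sigma}-\mu a^{2/3},\qquad\partial_\sigma\ln k(0,\sigma)\le-\mu a^{2/3}.
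\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{airy}(a)]
Let $\Lambda(\delta)=\sup_\fam\Lambda_M(\delta)$, which is $O(\delta^{-1-\gamma})$ by Theorem \ref{main}. Put $\Lambda_*=\limsup_{\delta\to0}\delta^2\Lambda(\delta)$, and assume $\Lambda_*>0$. We claim that there are $A$ and $\delta_j\to0$ with
\begin{equation}\label{seq}
\delta_j^2\Lambda(\delta_j)\to\Lambda_*,\qquad\Lambda(\delta_j/2)\le A\Lambda(\delta_j),\qquad\Lambda(2\delta_j)\le\tfrac12\Lambda(\delta_j).
\end{equation}
If $\Lambda_*<\infty$, any sequence realizing it works for large $j$, with $A=8$. If $\Lambda_*=\infty$, the sequence $a_m=4^{-m}\Lambda(2^{-m})$ is unbounded and $O(2^{(\gamma-1)m})$. Take a large $m$ at which $a_m$ exceeds all earlier terms, and increase $m$ as long as $a_{m+1}>2^\gamma a_m$. This process stops, and the resulting numbers $2^{-m}$ satisfy \eqref{seq}.

Let $\delta=\delta_j$ and $\Lambda=\Lambda(\delta_j)$. For any $\eta$ there are $M\in\fam$, $u$ and $(x_0,T)$ as in Lemma \ref{key}. By Lemma \ref{ball}, every such choice satisfies
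\begin{equation}\label{bdy}
\frac{\eta\delta}{48A}\le C\delta^{1+\epsilon}+H\int_0^S\int_{\Gamma_s}\rho_s\,ds .
\end{equation}
By \eqref{crude} the last term is at most $C\sqrt S$. With $\eta=\frac1{2n}$ we get
\begin{equation}\label{Slow}
\min\{T/2,1/\Lambda\}=S\ge c\,\delta^2 .
\end{equation}
Hence $\Lambda_*<\infty$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{airy}(b)]
We will use the elementary identity
\begin{equation}\label{max}
\max_{Y\ge0}\big[\mu(2HY)^{2/3}-Y\big]=\tfrac{16}{27}\mu^3H^2 .
\end{equation}
Consider $M_j\in\fam$ and $\delta_j\to0$. After passing to a subsequence, $H_{M_j}\to H_\infty$. It is enough to prove that $\liminf\delta_j^2\Lambda_{M_j}(\delta_j)\ge\frac{16}{27}\mu^3H_\infty^2$, and that $\Lambda_*\le\frac{16}{27}\mu^3H^2$ for every family with uniform collars. Indeed, the second bound can be applied to the subfamilies $\{H_M\le H_\infty+\epsilon'\}$.

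\step{Step 1: The lower bound.}
Assume $H_\infty>0$, and choose $e_j$ with $II(e_j,e_j)=-H_{M_j}$. Fix $Y,\sigma>0$ and put $\lambda^2=Y\delta^{-3}$. At $z=0$ the metric is Euclidean, and direct computation gives
\[
\delta^2(|\nabla v|^2-v_s)=|\nabla_z\ln k_j|^2-\partial_\sigma\ln k_j,\qquad\delta^3|\nabla v|^2\to Y .
\]
Apply \eqref{adm} to $h$ at this point and use \eqref{model}:
\[
\liminf\delta_j^2\Lambda_{M_j}(\delta_j)\ge\mu(2H_\infty Y)^{2/3}-Y-\frac n{2\sigma}.
\]
Let $\sigma\to\infty$ and use \eqref{max}.

\step{Step 2: An almost extremal point on the boundary.}
Assume $\Lambda_*>0$, and take $\delta=\delta_j$ and $\Lambda=\Lambda(\delta_j)$ as in \eqref{seq}. With $\eta=\delta^{\epsilon/2}$, inequality \eqref{bdy} shows that some $\Gamma_s$ is nonempty. After renaming the point, we have $x_0\in\partial M$ and $T>0$ with
\[
Z(x_0,T)\ge-\delta^{\epsilon/2}\Lambda,\qquad\nabla f(x_0,T)=\lambda e,\qquad\lambda>0,\qquad0<-II(e,e)\le H,
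\]
where $e$ is a unit tangent vector. Lemma \ref{key} applies at this point with $\eta=\frac1{2n}$. So $\lambda^2\le C\delta^{-3}$, and $T\ge c\delta^2$ by \eqref{Slow}. Along a subsequence,
\[
\delta^3\lambda^2\to Y,\qquad-II(e,e)\to\kappa\in[0,H],\qquad T/\delta^2\to\tau\in(0,\infty].
\]
Since $q=\delta w+b+\Lambda+Z$,
\begin{equation}\label{qlim}
\delta^2q(x_0,T)\to Y+\frac n{2\tau}+\Lambda_* .
\end{equation}
Fix $0<\sigma<\tau$, on which constants may now depend. For $s\le\sigma\delta^2$, Lemma \ref{key}(ii) gives
\begin{equation}\label{basic}
\av w_s\le\lambda^2+C\delta^{-2},\qquad I(s)\le C/s .
\end{equation}

\step{Step 3: The bridge stays near the moving point $c_s=(2\lambda s,0,\dots,0)$.}
Use the coordinates attached to $(x_0,e)$. Let $X$ be $\partial_1$ times a fixed cutoff that is supported in the chart and equals $1$ on $|x|\le r_0/2$. Then $X$ is tangent to $\partial M$. Let $d_s^2$ be a fixed smooth nondecreasing function of $|x-c_s|^2$ that equals $|x-c_s|^2$ near $c_s$ and is constant for $|x-c_s|\ge r_0/4$. Extend it to $M$ by that constant. Write $\operatorname{Def}X$ for the symmetric part of $\nabla X$. For large $j$, \eqref{fermi} gives
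\begin{gather*}
(\partial_s+2\lambda X)d_s^2=0,\qquad\partial_\nu d_s^2=0,\qquad|\Delta d_s^2|\le C,\\
|\nabla d_s^2|+\big||X|^2-1\big|+|\operatorname{Def}X|\le Cd_s .
\end{gather*}
Put $\xi=\nabla f-\lambda X$, and consider the following functions of $\theta=s/\delta^2\in[0,\sigma]$:
\[
m=\delta^{-2}\av{d_s^2}_s,\qquad Q=\delta^2\av{|\xi|^2}_s,\qquad P=\av{Xf}_s-\lambda .
\]
Then $m(0)=P(0)=0$. By \eqref{green},
\begin{equation}\label{ode1}
\frac{dm}{d\theta}=\av{\Delta d_s^2+2\xi\cdot\nabla d_s^2}_s\le C+C\sqrt{mQ}.
\end{equation}
Expanding $|\xi|^2$ and using \eqref{basic},
\begin{equation}\label{ode2}
Q=\delta^2\big(\av w_s-\lambda^2-2\lambda P+\lambda^2\av{|X|^2-1}_s\big)\le C(1+|P|+\sqrt m).
\end{equation}
Since $X$ is tangent and $u,h$ satisfy the Neumann condition, integration by parts produces no boundary terms in
\begin{align*}
\frac d{ds}\int(Xu)h&=\int\Delta u\,(Xh+h\dv X)+(Xu)\Delta h\\
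&=-\int\big[2\operatorname{Def}X(\nabla u,\nabla h)+X(\nabla u\cdot\nabla h)\big]+\int h\,\Delta u\dv X\\
&=-\int\big[2\operatorname{Def}X(\nabla u,\nabla h)+h\,\nabla u\cdot\nabla\dv X\big].
\end{align*}
Divide by $u(x_0,T)$, and use $\nabla v=\nabla\ln\rho_s-\nabla f$ and $|\nabla f|\le C\lambda+|\xi|$:
\[
\Big|\frac{dP}{ds}\Big|\le C\big\langle\lambda^2d_s+|\xi|^2+(\lambda d_s+|\xi|)|\nabla\ln\rho_s|+|\nabla f|\big\rangle_s .
\]
By \eqref{basic} and the Cauchy-Schwarz inequality,
\begin{equation}\label{ode3}
\Big|\frac{dP}{d\theta}\Big|\le C(1+m+Q)(1+\theta^{-1/2}).
\end{equation}
Gr\"onwall's inequality applied to \eqref{ode1}--\eqref{ode3} now gives $m+|P|\le C$ on $[0,\sigma]$.

\step{Step 4: The upper bound.}
Take $s=\sigma\delta^2$ and put $\Psi=v_s+2\lambda Xv+\lambda^2$. From $\int\dv(\rho_sX)=0$ we get $\av{Xf}_s=-\av{Xv+\dv X}_s$. Together with \eqref{energy} and $|P|\le C$, this yields
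\[
-q(x_0,T)=E-\lambda^2=E-2\lambda\av{Xf}_s+\lambda^2+2\lambda P=\av\Psi_s+O(\lambda).
\]
By \eqref{adm} for $h$, everywhere on $M$,
\[
\Psi\ge\lambda^2\Big(1-\frac{|X|^2}\alpha\Big)-C\delta^{-2}\ge-C\delta^{-2}\Big(1+\frac{d_s}\delta\Big).
\]
Fix $L\ge1$. Since $m\le C$, the set $\{d_s>L\delta\}$ contributes at least $-C/L$ to $\delta^2\av\Psi_s$. On $\{d_s\le L\delta\}$ we have $\delta^2\Psi=\partial_\sigma\ln k_j$, which is at least $-\frac n{2\sigma}-\mu(2\kappa Y)^{2/3}-o(1)$ by Lemma \ref{kernel}. Let $j\to\infty$ and then $L\to\infty$. Since $\delta^2\lambda\to0$, \eqref{qlim} gives
\[
Y+\frac n{2\tau}+\Lambda_*\le\frac n{2\sigma}+\mu(2HY)^{2/3}.
\]
Let $\sigma\uparrow\tau$ and use \eqref{max}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{green}, $\frac d{ds}\av f_s=\av w_s$, and by symmetry $\frac d{ds}\av v_s=-\av{|\nabla v|^2}_s$. So \eqref{energy} gives $2E\le\frac d{ds}\av{f-v}_s$. Integrate over $[T/3,2T/3]$ and apply \eqref{harn}, with $\delta=\frac12$, to $u$ and to $h$. This gives $E\le C(1+T^{-2})$ for every $(x_0,T)$. Hence $w\le C(1+t^{-2})$ by \eqref{adm}.

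We have $\Lambda_M(\delta)\le C\delta^{-m}$, with $m=2$ if $p>n-\frac12$ and $m=\frac{2p}{2p-n}$ otherwise. Use \eqref{adm} with $\delta=\frac12\min\{1,t^{2/(m+1)}\}$, and note that $\vartheta=\frac{2m}{m+1}$.
\end{proof}

\section{Proof of Lemma \ref{ball}}\label{secball}

The idea is that the bridge travels fast, so it spends little time in any small ball.

Since $p>n-\frac12\ge\frac{3n}4$, we have $\frac n{2p}<\frac23$. Fix $\gamma_0\in(2,3)$ with $\gamma_0(1-\frac n{2p})>1$, and put $s_0=\delta^{\gamma_0}$. By \eqref{crude}, the times $s\le4s_0$ contribute at most $C\delta^{1+\epsilon}$. So assume $S>4s_0$. Then $1/T=o(\Lambda/\delta)$.

Let $\lambda^2=w(x_0,T)$. At $(x_0,T)$ we have $\alpha w-f_t-b\ge\frac34\Lambda$. Comparing this with the $2\delta$-admissibility of $\Lambda/2$ gives $\delta\lambda^2\ge\Lambda/4-C\delta/T$. With Lemma \ref{key}(i), we conclude that for small $\delta$,
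\begin{equation}\label{lam}
\lambda^2\ge c\,\delta^{-3},\qquad\lambda^2s_0\ge1,\qquad\delta\lambda^2S\le2A .
\end{equation}

Let $x_s$, $0\le s\le S$, be the reflecting diffusion with generator $\Delta+2\nabla f(\cdot,T-s)\cdot\nabla$ started at $x_0$. It is the Doob transform of reflecting Brownian motion by $u$, and $x_s$ has density $\rho_s$. By It\^o's formula,
\[
\phi(x_s,T-s)-\int_0^s\hop\phi\,ds'+\int_0^s\partial_\nu\phi\,dl
\]
is a martingale, where the boundary local time $l$ satisfies $\EE\,l_S=\int_0^S\av1_s^\partial ds$. Let $\tau$ be the first time at which $w(x_s,T-s)$ leaves $(\lambda^2/4,4\lambda^2)$.

\claim1 For $s\le S$, $\ \EE\big[1+\lambda^{-2}w(x_s,T-s);\ \tau\le s\big]\le C/(\lambda\sqrt S)$.

\begin{proof}
Let $\zeta$ be the value of $\sqrt w/\lambda$ along the process at time $s\wedge\tau$. Since $f_t$ is a martingale along the process and $E\le\alpha\lambda^2$, \eqref{adm} shows that both $\EE\zeta^2$ and $\av w_s/\lambda^2$ are at most $1+C/(\lambda^2S)$.

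Where $w>0$, \eqref{boch} gives $\hop\sqrt w\ge-V\sqrt w$ and $\partial_\nu\sqrt w\le H\sqrt w$. Hence, by \eqref{crude},
\[
\EE\zeta\ge1-2\int_0^S\big(\av V_s+H\av1_s^\partial\big)ds\ge1-CS^{1/3}.
\]
By \eqref{lam} and $S\le C\delta^2$, both errors are at most $\epsilon_1:=C/(\lambda\sqrt S)$. So $\EE(\zeta-1)^2\le3\epsilon_1$. On $\{\tau\le s\}$ we have $\zeta\in\{\frac12,2\}$, and therefore $\mathbb P(\tau\le s)\le12\epsilon_1$. It follows that
\[
\EE[\zeta^2;\tau>s]\ge2\EE\zeta-1-4\mathbb P(\tau\le s)\ge1-50\epsilon_1 .
\]
Subtracting this from $\av w_s/\lambda^2\le1+\epsilon_1$ proves the claim.
\end{proof}

\claim2 If $r^2\ge s_0$ and $B$ is a closed intrinsic ball of radius $4r$, then
\[
\EE\int_0^{\tau\wedge S}1_B(x_s)\,ds\le Cr/\lambda .
\]

\begin{proof}
We have $\hop u^{-1/2}=-\frac w4u^{-1/2}$. So $u^{-1/2}\exp(\frac14\int_0^sw)$ is a positive martingale along the process. Let $s'$ be the first time in $B$. On the event that $s'+s<\tau\wedge S$ and $x_{s'+s}\in B$, \eqref{harn} shows that this martingale is multiplied by at least $\exp(\lambda^2s/16-Cr^2/s-C)$ between the times $s'$ and $s'+s$. By optional stopping, the event has probability at most
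\[
\min\{1,\exp(C+Cr^2/s-\lambda^2s/16)\}.
\]
Integrate in $s$ and use $\lambda r\ge1$.
\end{proof}

Now let $s_0\le r^2\le S/4$. Choose a maximal set $\{z_i\}$ that is $r$-separated for $d_M$, and put $B_i=B_M(z_i,4r)$. By Lemma \ref{geom} and \eqref{VD}, these balls have bounded overlap. Define
\[
m_i=\int_{r^2}^{4r^2}\!\!\int_{B_i}\Big(1+\frac w{\lambda^2}\Big)\rho_s\,ds,\qquad V_i^p=\frac1{|B(z_i,r)|}\int_{B_M(z_i,r)}V^p .
\]
Claims 1 and 2 give $m_i\le Cr/\lambda$, and Lemma \ref{key}(ii) gives $\sum m_i\le Cr^2$. By \eqref{VD} and the diameter bound, the balls $B(z,D)$, $z\in M$, have comparable volumes, and boundedly many of them cover $M$. So (1) and \eqref{VD} give $\sum V_i^p\le Cr^{-n}$.

Applying \eqref{adm} to $u$ and $h$, for $s\le S$ we have
\[
-\Delta\ln\rho_s\le\delta w+\delta|\nabla v|^2+\frac Cs\le3\delta w+2\delta|\nabla\ln\rho_s|^2+\frac Cs .
\]
Multiply by $\chi^2\rho_s$, where $\chi=1$ on $B_M(z_i,3r)$, $\chi=0$ outside $B_i$ and $|\nabla\chi|\le1/r$. Integrate by parts and use $\delta\lambda^2\le2A/S$. For $r^2\le s\le4r^2$ this gives
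\[
r^2\int_{B_M(z_i,3r)}|\nabla\ln\rho_s|^2\rho_s\le C\int_{B_i}\Big(1+\frac w{\lambda^2}\Big)\rho_s .
\]
By \eqref{local} with $F=\sqrt{\rho_s}$ and H\"older's inequality,
\begin{align*}
\int_{r^2}^{4r^2}\av V_s\,ds\le C\sum_iV_im_i&\le C\Big(\sum_iV_i^p\Big)^{\frac1p}\big(\max_im_i\big)^{\frac1p}\Big(\sum_im_i\Big)^{1-\frac1p}\\
&\le C\lambda^{-\frac1p}r^{2-\frac{n+1}p}.
\end{align*}
The exponent of $r$ is positive, since $p>n-\frac12\ge\frac{n+1}2$. Summing over $r=2^{-j}\sqrt S$ and using \eqref{lam},
\[
\int_{4s_0}^S\av V_s\,ds\le C\lambda^{-\frac1p}S^{1-\frac{n+1}{2p}}\le C\delta^{\,2-\frac{n-1/2}p}.
\]
This exponent exceeds $1$ exactly when $p>n-\frac12$.\qed

\section{Proof of Lemma \ref{kernel}}\label{secker}

The function $\tilde h=e^{\lambda x_1-\lambda^2s}h$ satisfies $\partial_n\tilde h=0$ on $x_n=0$, and
\[
(\partial_s+2\lambda\partial_1)\tilde h=\Delta\tilde h-2\lambda\sum_{i<n}(g^{1i}-\delta^{1i})\partial_i\tilde h+\big(\lambda^2(g^{11}-1)-\lambda\Delta x_1\big)\tilde h .
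\]
Multiply by $\delta^2$ and pass to the variables $(z,\sigma)$. We have $\lambda=O(\delta^{-3/2})$, and on compact sets $x_1=O(\delta^{1/2})$ and $x^\perp=O(\delta)$. By \eqref{fermi}, the coefficients of the equation for $k_j$ converge in $C^\infty_{loc}$ to those of
\begin{equation}\label{modeleq}
\partial_\sigma k=\Delta k-az_nk .
\end{equation}

\claim1 Given $\sigma_0$, there is $C$ such that, for each compact set $\Omega$ and all large $j$,
\[
\int_\Omega k_j(z,\sigma)e^{-C|z|}dz\le C\qquad\text{for }0<\sigma\le\sigma_0 .
\]

\begin{proof}
Choose $L$ with $2\lambda\delta^2\sigma_0\le(L-1)\delta^{1/2}$. Take $\chi\in C_c^\infty(\R)$ with $|\chi'|\le1$ and $\chi(t)=t$ on $[-L,L]$. Let $\varrho=(|x^\perp|^2+\delta^2)^{1/2}$. Put $\Theta=e^{-C_3\varrho}\zeta(\varrho)$, where $0\le\zeta\le1$ is a fixed cutoff that equals $1$ near $0$ and vanishes beyond $r_0/2$. Define
\[
\varphi=\delta^{1/2}\chi(\delta^{-1/2}x_1)\,\Theta,
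\]
extended by zero. Then $\varphi$ vanishes at the pole, $\partial_\nu\varphi=0$, and $|\Delta\varphi|\le C\delta^{-1/2}$. By \eqref{fermi}, $|\nabla x_1|^2\le1+C_4\varrho$ and $|\nabla x_1\cdot\nabla\varrho|\le C\varrho$. So, for $C_3\ge C_4+1$,
\[
|\nabla\varphi|^2\le\Theta^2(1+C_4\varrho)+C\delta^{1/2}\Theta\varrho+C\delta\le\Theta^2(1+C_4\varrho+\varrho^2)+C\delta\le1+C\delta .
\]
Thus $\Delta e^{\lambda\varphi}\le(\lambda^2+C\delta^{-2})e^{\lambda\varphi}$, and therefore $\int_Me^{\lambda\varphi}h\le e^{\lambda^2s+C\sigma}$. On $\Omega$, for large $j$,
\[
\lambda|x_1-\varphi|=\lambda|x_1|(1-\Theta)\le C(1+|z|).
\]
The claim follows.
\end{proof}

By Claim 1 and local parabolic estimates up to the boundary, a subsequence of $k_j$ converges in $C^\infty_{loc}$ to some $k_\infty\ge0$, with $\int k_\infty e^{-C|z|}dz\le C$ for $\sigma\le\sigma_0$. Claim 1 is uniform down to $\sigma=0$, so we can pass to the limit in the weak formulation:
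\[
\int k_\infty\psi\,dz\Big|_{\sigma=\sigma_1}-\psi(0,0)=\int_0^{\sigma_1}\!\!\int k_\infty(\partial_\sigma\psi+\Delta\psi-az_n\psi)\,dz\,d\sigma .
\]
This holds for smooth $\psi$ that have compact support and satisfy the Neumann condition. By the weighted bound, it extends to $\psi$ with Gaussian decay in $z$. Let $\psi$ solve \eqref{modeleq} backwards from arbitrary data compactly supported in $\{z_n>0\}$. This gives $k_\infty=k$, so the whole sequence converges.

\claim2 The inequalities \eqref{model} hold.

\begin{proof}
They are clear if $a=0$, so let $a>0$ and $\mu_a=\mu a^{2/3}$. The kernel $k$ is the product of the Euclidean heat kernel in $n-1$ variables and the Neumann kernel $k^1(x,\sigma)$ of $\partial_x^2-ax$ on $[0,\infty)$ with pole $0$. It suffices to prove \eqref{model} for $k^1$, with $n=1$.

The function $\phi(x)=\mathrm{Ai}(a^{1/3}x-\mu)$ is positive on $[0,\infty)$ and satisfies $\phi'(0)=0$ and $-\phi''+ax\phi=\mu_a\phi$. So $\mu_a$ is the lowest eigenvalue. The eigenfunction expansion of $k^1(0,\sigma)$ has nonnegative terms, which gives the second inequality.

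The entire function $\mathrm{Ai}$ has order $3/2$ and only real zeros, so its Hadamard product shows that $\phi$ is log-concave. Hence $\mathfrak b=2\phi'/\phi$ is nonincreasing, with $\mathfrak b(0)=0$. In particular $c\,\mathfrak b(cx)\le\mathfrak b(x)$ for $c\ge1$.

Let $Q_\sigma$ be the semigroup of the reflecting diffusion with generator $\partial_x^2+\mathfrak b\,\partial_x$. Rescaling space by $c$ and time by $c^2$ changes its drift to $c\,\mathfrak b(cx)$. Let $\psi\ge0$ be bounded and nonincreasing. By the comparison theorem for one-dimensional diffusions, $Q_\sigma\psi$ is nonincreasing and
\[
(Q_{c^2\sigma}\psi)(cx)\ge Q_\sigma[\psi(c\,\cdot)](x).
\]
Let $\psi$ concentrate at $0$ with unit integral. Then
\[
Q_\sigma\psi(x)\to\tilde k(x,\sigma):=\phi(0)e^{\mu_a\sigma}k^1(x,\sigma)/\phi(x),
\]
and we obtain $c\,\tilde k(x,c^2\sigma)\ge c\,\tilde k(cx,c^2\sigma)\ge\tilde k(x,\sigma)$. Differentiating at $c=1$ gives $\tilde k+2\sigma\partial_\sigma\tilde k\ge0$. This is the first inequality.
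\end{proof}

\section{Proof of Theorem \ref{examples}}

\begin{proof}[Proof of (i)]
Take $\psi\in C_c^\infty(\R^{n-1})$ and $\omega\in C_c^\infty(\R)$ with values in $[0,1]$, such that $\psi(0)=1$ and $\omega=1$ on $[0,1]$. Let $\chi\ge0$ be smooth and compactly supported, with $\Delta\chi=-1$ on the support of $\psi$. For small $\epsilon>0$, the function $\phi=1+\epsilon\chi$ satisfies
\[
1\le\phi\le2,\qquad\Delta\phi+\psi\phi\le(1-3c_0)\phi
\]
for some $c_0\in(0,\frac13)$. Given large constants $\sigma$ and $B$, put
\[
a=\frac\delta{c_0},\qquad\ell^{2p-n}=B\delta^{p-\frac12},\qquad\lambda=\frac1{\ell\sqrt a},\qquad L=2\sigma\lambda\ell^2 .
\]
As $\delta\to0$ we have $\ell\ll L\to0$. On $N=(\R/8\mathbb Z)^n$ consider the metric
\[
Q^{-1}dx_1^2+|dx^\perp|^2,\qquad Q=1+a\,\psi(x^\perp/\ell)\,\omega(x_1/L),
\]
and let $M=\{|x_1|\le1\}$. The metric is flat near $\partial M$, and $II=0$. The curvature is $O(a/\ell^2)$ and is supported in a set of volume $O(L\ell^{n-1})$. So $\int V^p\le C\sigma/B$, and (1)--(3) hold with $D=R=\frac14$ once $B$ is large in terms of $\sigma$ and $K$.

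Let $u$ be the solution with initial value $\cosh\lambda(x_1+1)$. The Laplacian is
\[
\Delta=Q\partial_1^2+\tfrac12(\partial_1Q)\partial_1+\Delta^\perp-\tfrac12\nabla^\perp\ln Q\cdot\nabla^\perp,
\]
and we have $\lambda^2a=\ell^{-2}$ and $\lambda|\partial_1Q|=O(a\ell^{-2})$. So, for small $\delta$,
\[
u_+=\cosh\big(\lambda(x_1+1)\big)\,\phi(x^\perp/\ell)\,e^{\lambda^2t+(1-2c_0)t/\ell^2}
\]
is a supersolution with $\partial_\nu u_+\ge0$. With $\zeta(z)=(1-z^2)_+^3$, put
\[
u_-=\tfrac12e^{\lambda(x_1+1)+\lambda^2t-C_0t/\ell^2}\,\zeta\Big(\frac{x_1-L+2\lambda(t-\ell^2)}\ell\Big).
\]
For $t\le\ell^2$ it vanishes near $\partial M$. Moreover, $(\Delta-\partial_t)u_-$ is at least a positive multiple of $Q\zeta''+(C_0-1)\zeta-O(\sqrt a)|\zeta'|$. This is nonnegative for a large absolute constant $C_0$. Hence $u_-\le u\le u_+$ for $t\le\ell^2$, and $u\le u_+$ for all $t$.

Apply \eqref{harn} from $x=(L,0)$ at time $\ell^2$ to $x'=0$ at time $(1+\sigma)\ell^2$. Here $d_M(x,x')^2\le L^2/(1+a)$, $\lambda L=2\sigma/a$ and $\lambda^2\ell^2=1/a$. With $C$ independent of $\sigma$ and $B$, we get
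\[
\frac\sigma a-(1-2c_0)\sigma-C\le\frac\sigma{\alpha a(1+a)}+n\ln(1+\sigma)+\sigma\ell^2\Lambda_M(\delta).
\]
Since $\frac1{\alpha a(1+a)}=\frac1a+c_0-1+o(1)$, this gives $\ell^2\Lambda_M(\delta)\ge c_0/2$ for large $\sigma$ and small $\delta$. This is the asserted bound.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix a small $k>0$. Let $\epsilon=1/m$ with $m$ a large integer, and put $\delta=k\epsilon$. Let $\theta$ be smooth, with $\theta(t)=e^{-t}$ for $t\ge-1$ and $\theta(t)=0$ for $t\le-2$. Let $\chi\ge0$ be smooth, supported in $[-3,0]$ and equal to $1$ on $[-2,-1]$. Define $\omega$ by $\omega''(r)=-C_0\epsilon^{-1}\chi(r/\epsilon)$ and $\omega=0$ for $r\ge0$. Put
\[
U=r+\epsilon-\epsilon\,\theta(r/\epsilon)\cos(y/\epsilon)+\omega(r),\qquad\varphi=-\epsilon\,\theta(r/\epsilon)+\omega(r),
\]
both multiplied by a fixed cutoff in $r$ that equals $1$ on $[-1,1]$. On $N=(\R/2\pi\mathbb Z)^{n-1}\times\R$, with coordinates $(x_1,y,x',r)$, take the metric
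\[
e^{2U}dx_1^2+e^{2\varphi}(dy^2+dr^2)+|dx'|^2,
\]
and let $M=\{0\le r\le\frac12\}$.

The functions $U,\varphi$ and their first derivatives are uniformly bounded. Up to bounded terms and positive factors, the nonzero blocks of $Ric$ are
\[
-(U_{yy}+U_{rr})\qquad\text{and}\qquad-\partial^2U-\varphi''\,\mathrm{Id}.
\]
The function $\epsilon e^{-r/\epsilon}\cos(y/\epsilon)$ is harmonic, and its Hessian has eigenvalues $\pm\epsilon^{-1}e^{-r/\epsilon}$. So both blocks are nonnegative for $-\epsilon\le r\le1$. For $-1\le r\le-\epsilon$ they are nonnegative if $C_0$ is large. Thus $Ric_N\ge-C$, and (1) holds for a small fixed $D$. Since $\varphi$ depends only on $r$, the $r$-lines are the unique shortest curves to the level sets of $r$, so (3) holds. On $r=0$ the principal curvatures are $-1-\cos(y/\epsilon)$, $-1$ and $0$, up to $O(\epsilon)$, and on $r=\frac12$ they are nonnegative. Hence $H_M\to2$.

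Let $Y$ attain the maximum in \eqref{max} for $H=2$, and put $a=4Y$ and $\lambda^2=Y\delta^{-3}$. On $M$ we have $U=\delta U_0(y/\delta,r/\delta)$, where
\[
U_0(y,r)=r+k^{-1}(1-e^{-kr}\cos ky).
\]
Let $E_k$ be the bottom of the Neumann spectrum of $-\Delta+2YU_0$ on $\{|y|\le\pi/k,\ r\ge0\}$. We claim that $E_k>\mu a^{2/3}$ for small $k$.

For $r\ge k^{-3/10}$ the potential is at least $\frac a2k^{-3/10}$. For $r\le2k^{-3/10}$ it is at least
\[
(1-2k^{7/10})\Big(ar+\frac a{2k}(1-\cos ky)\Big).
\]
Since $(1-\cos ky)/k\ge cky^2$, the variable $y$ contributes at least $c\sqrt k$ to the lowest eigenvalue, as for the harmonic oscillator. Localizing with a quadratic partition of unity at the scale $k^{-3/10}$ costs $O(k^{3/5})$. Therefore
\[
E_k\ge(1-2k^{7/10})(\mu a^{2/3}+c\sqrt k)-Ck^{3/5}>\mu a^{2/3}.
\]

On $r\le2\delta^{1/2}$ the metric of $M$ is Euclidean up to $O(\delta^{1/2})$. On $r\ge\delta^{1/2}$ we have $\lambda^2(1-e^{-2U})\ge c\delta^{-5/2}$. Localizing again, we get for all $F$
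\[
\int_M|\nabla F|^2+\lambda^2(1-e^{-2U})F^2\ge(E_k-o(1))\,\delta^{-2}\int_MF^2 .
\]
Let $h$ be the heat kernel with pole at the origin. Following Davies' method \cite{Da}, put $F=e^{\lambda|x_1|}h$, where $|x_1|\le\pi$. Then
\[
\frac12\frac d{dt}\int_MF^2=\int_M\lambda^2e^{-2U}F^2-|\nabla F|^2 .
\]
Let $t_0=\delta^3$ and $t=\delta^{7/4}$. The metrics are uniformly bi-Lipschitz to a fixed one, so uniform Gaussian upper bounds hold and $\|F(t_0)\|_2\le\delta^{-C}$. Consequently,
\[
\ln\|F(t)\|_2\le\big(\lambda^2-(E_k-o(1))\delta^{-2}\big)t+C|\ln\delta| .
\]
On the other hand, $h(t_0,0)\ge1/|M|$ and $U=0$ on the $x_1$-axis. Apply \eqref{harn} from the origin at time $t_0$ to the points within distance $\delta^{3}$ of $(2\lambda(t-t_0),0,\dots,0)$ at time $t$. This gives
\[
\ln\|F(t)\|_2\ge\Big(2\lambda^2-\frac{\lambda^2}\alpha-\Lambda_M(\delta)\Big)t-C|\ln\delta| .
\]
Since $t/\delta^2\gg|\ln\delta|$, comparing the two bounds yields
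\[
\liminf_{m\to\infty}\delta^2\Lambda_M(\delta)\ge E_k-Y>\mu(4Y)^{2/3}-Y=\lim_{m\to\infty}\tfrac{16}{27}\mu^3H_M^2 .\qedhere
\]
\end{proof}

\end{document}
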